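# Computation of Lyapunov spectra with a number of tangent vectors independent of the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The usual algorithms for the full Lyapunov spectrum of an $n$-dimensional system follow $n$ tangent directions, so that they apply the tangent map $nT$ times in $T$ steps. In this paper we compare them with all randomized algorithms that apply the tangent map and its adjoint to vectors. We prove the following. (a) If no backward error is allowed, the standard method is optimal up to a constant factor on long trajectories. (b) If a backward error $\varepsilon$ is allowed, the whole spectrum can be found to mean accuracy $\delta$ with $O(\varepsilon^{-1}\delta^{-11}\log^4(1/\varepsilon\delta))$ applications, independently of $n$ and $T$. (c) The power of $1/\varepsilon$ in this bound cannot be lowered. The new algorithm minimizes a convex function of one scalar weight per time step. It assumes no spectral gap, hyperbolicity or ergodicity.

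## 1 Introduction

The Lyapunov spectrum measures how a dynamical system stretches and contracts small volumes. The standard way to compute it is to evolve $n$ tangent vectors and orthonormalize them at intervals [1]. The orthonormalization can be built into the differential equations [2], or avoided by describing the frame with angles [3]. Ramasubramanian and Sriram [4] related these three algorithms and timed them on systems with 2, 3 and 4 variables. They found the standard method to be the most efficient on the whole.

Later work has supplied a backward error analysis [5] and several further formulations [6]. The recent Riccati method of Shah and Tiomkin [7] obtains the sums of the positive and negative exponents without a frame, but evolves an $n\times n$ matrix at a cost of $O(n^3)$ per step. For the full spectrum, the methods of [1–6] likewise follow $n$ directions.

For a single symmetric matrix, the eigenvalue distribution can be estimated with a number of matrix–vector products independent of $n$ [8]. The error there is proportional to the norm of the matrix, or to the largest eigenvalue not explicitly deflated. This does not resolve the exponentially separated singular values of a long product.

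In this paper we show when the empirical conclusion of [4] holds against every competing algorithm, and when the standard method can be beaten by an unbounded factor. To our knowledge, neither the upper bound nor the lower bounds were known for Lyapunov spectra.

Several ingredients are borrowed. Expressing exponents through a space-time determinant goes back to Thouless [9], and space-time least-squares problems appear in shadowing [10]. Estimating a mixed discriminant by convex minimization is due to Gurvits and Samorodnitsky [11]. The stabilizing effect of noise on Lyapunov exponents was established by Ledrappier and Young [12], and Gaussian regularization of non-normal matrices is developed in [13]. Other sources are cited where they are used.

In section 2 we define the problem and state the results. In section 3 we represent the partial sums of the exponents by a convex minimization, with an error uniform in the dimension. In section 4 we turn this into an algorithm and count its cost. In section 5 we prove the lower bounds. Section 6 contains our conclusions.

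## 2 Computation of Lyapunov exponents from tangent and adjoint products

### (a) The problem

Sample a trajectory at equal intervals, and let $A_t$ be the tangent map over the $t$-th interval, $t=1,\dots,T$. We assume only that
$$\|A_t\|\le K,\qquad \|A_t^{-1}\|\le K, \tag{1}$$
for some $K\ge2$. For a flow with bounded Jacobian, a short sampling interval gives $K=2$. Throughout, $c$ and $C$ denote positive constants depending only on $K$.

Writing $s_1\ge\dots\ge s_n$ for singular values, the exponents and their partial sums are
$$\lambda_i(A)=\frac1T\log s_i(A_T\cdots A_1),\qquad S_k(A)=\sum_{i\le k}\lambda_i(A). \tag{2}$$

A *product* is one evaluation of $A_tv$ or $A_t^\top v$, that is, one integration of the linearized or adjoint equation over one interval. An algorithm may choose $t$ and $v$ adaptively and at random. We regard the trajectory as given and the arithmetic as exact.

We call $\hat\lambda\in\mathbb R^n$ an *$(\varepsilon,\delta)$-spectrum* of $A$ if there is a sequence $B$ with
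$$\max_t\|B_t-A_t\|\le\varepsilon,\qquad d(\hat\lambda,\lambda(B)):=\frac1n\sum_{i=1}^n|\hat\lambda_i-\lambda_i(B)|\le\delta. \tag{3}$$
A backward error $\varepsilon$ is already present whenever $A_t$ is obtained by numerical integration. The distance $d$ controls the density of exponents and, for example, the sum of the positive exponents per degree of freedom.

An algorithm *solves the problem* if, for every input satisfying (1), it returns an $(\varepsilon,\delta)$-spectrum with probability at least $9/10$.

### (b) The results

**Theorem 1.** *Let $0<\varepsilon\le1/(2K)$, $0<\delta\le1/2$, $L=\log(1/\varepsilon\delta)$ and $T\ge C\delta^{-2}$. For every $n$, the problem can be solved with at most*
$$Q=C\,\varepsilon^{-1}\delta^{-11}L^4$$
*products in all, and $O(nQ^2)$ further arithmetic operations on average.*

Elementary functions and random samples count as single operations. The sequence $B$ will be an explicit random perturbation of $A$.

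**Theorem 2.** *Let $K=2$ and $0<\delta\le1/100$. Every algorithm that solves the problem needs, in the worst case:*

*(i) at least $cnT$ products, if $n\ge C$, $T\ge Cn\log n$ and $0\le\varepsilon\le4^{-T}$;*

*(ii) at least $c\,\varepsilon^{-1+15\delta}/\log(1/\varepsilon)$ products, if $0<\varepsilon\le c$, for all sufficiently large $n$ and infinitely many $T$.*

The $nT$ products made by the standard method determine every $A_t$, so (i) is sharp. For $\delta=1/\log(1/\varepsilon)$, Theorem 1 and (ii) agree up to powers of $\log(1/\varepsilon)$.

### (c) From partial sums to exponents

Let $e_k(M)=\|\wedge^kM\|_F^2$ be the sum of the squared $k\times k$ minors of $M$. If $M$ is the product of a sequence of length $\tau$ with partial sums $S_k$, then $\|\wedge^kM\|=e^{\tau S_k}$, and hence
$$e^{2\tau S_k}\le e_k(M)\le2^ne^{2\tau S_k}. \tag{4}$$

Let $\mathcal K$ be the grid of integers $\lfloor jn/\lceil1/\delta\rceil\rfloor$, $0\le j\le\lceil1/\delta\rceil$. Given numbers $\hat S_k$ on $\mathcal K$ with $\hat S_0=0$, let $\hat\lambda_i$ be the slopes of their linear interpolant. For any nonincreasing $\lambda$ with $|\lambda_i|\le\log2K$ and partial sums $S_k$,
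$$d(\hat\lambda,\lambda)\le C\delta+\frac2n\sum_{k\in\mathcal K}|\hat S_k-S_k|. \tag{5}$$
Indeed, on a cell of $b$ indices the total deviation of the $\lambda_i$ from their mean is at most $b-1\le\delta n$ times their oscillation. These oscillations add up to at most $2\log2K$. The errors in the cell means give the second term.

## 3 A convex representation for the partial sums

### (a) A space-time determinant

Consider a sequence $B_1,\dots,B_\tau$ with product $M$, and a parameter $0<\eta\le1$. Put $N=n(\tau+1)$. On vectors $v=(v_0,\dots,v_\tau)\in\mathbb R^N$, define the quadratic forms
$$W_0=|v_0|^2,\qquad W_t=|v_t-B_tv_{t-1}|^2+\eta^2|v_{t-1}|^2\quad(1\le t\le\tau),\qquad W_{\tau+1}=|v_\tau|^2. \tag{6}$$
We identify each form with its matrix. Let
$$p(y)=\det\sum_{t=0}^{\tau+1}y_tW_t,\qquad \alpha=(n-k,n,\dots,n,k),$$
and let $a_k$ be the coefficient of $y^\alpha$ in $p$.

Each $W_t$ is a sum of squares of at most $2n$ linear forms. By the Cauchy–Binet formula, $a_k$ is the sum of the squared determinants obtained by choosing $\alpha_t$ forms from each $W_t$. For $1\le t\le\tau$, such a choice omits a set $I_t$ of components of $v_t-B_tv_{t-1}$ and includes a set $J_t$ of components of $\eta v_{t-1}$, with $|I_t|=|J_t|=j_t$. Hence
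$$a_k=\sum_{I,J}\eta^{2|J|}\,w_B(I,J),\qquad |J|=\sum_tj_t\le n\tau, \tag{7}$$
where $w_B(I,J)\ge0$ sums the squared determinants, with the factors $\eta$ removed, over the choices at the two ends.

The change of variables to $v_0$ and $v_t-B_tv_{t-1}$ has determinant one. In these variables the determinants with $I=J=\emptyset$ are, up to sign, the $k\times k$ minors of $M$. Thus
$$a_k\ge w_B(\emptyset,\emptyset)=e_k(M). \tag{8}$$

### (b) The coefficient as a minimum

For $\mu\in\mathbb R^{\tau+1}$, put $x_t=\mu_t+\dots+\mu_\tau$ and $x_{\tau+1}=0$, and define
$$\varphi_k(\mu)=\log p(e^{x_0},\dots,e^{x_{\tau+1}})-\alpha\cdot x. \tag{9}$$
This function is convex, because $p$ has nonnegative coefficients. Since $p$ is homogeneous of degree $N=\sum\alpha_t$, we have $\inf\varphi_k=\log\inf_{y>0}p(y)/y^\alpha$. We claim that
$$\log a_k\le\inf\varphi_k\le\log a_k+(\tau+2)\log(2n+1). \tag{10}$$

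The first inequality is immediate. For the second we follow Gurvits' induction [11]. The polynomial $p$ is *stable*: it does not vanish when all $\operatorname{Im}y_t>0$, since the imaginary part of $\sum y_tW_t$ is then positive definite. Differentiation and substitution of a real value preserve stability or give zero [14]. The same therefore holds for taking the coefficient of a power of one variable.

Fix positive values of all the variables but one, say $y_t$. What remains is zero or a real-rooted polynomial $\sum_{j\le2n}b_jy_t^j$ with $b_j\ge0$. Its coefficients are log-concave and have no internal zeros. If $b_{\alpha_t}>0$, some $y_t>0$ makes the term of degree $\alpha_t$ a largest one. If $b_{\alpha_t}=0$, all nonzero terms lie on one side of it. In both cases
$$\inf_{y_t>0}\sum_jb_jy_t^{j-\alpha_t}\le(2n+1)\,b_{\alpha_t}.$$
Applying this to the $\tau+2$ variables in turn proves (10).

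### (c) Comparison of the regularization with noise

Let $G_t$ be independent $n\times n$ matrices. Under $\mathbb E_0$ their entries are independent normal variables with mean zero and variance $1/n$. Define
$$Z_B(u)=\mathbb E_0\,e_k\big((B_\tau+\sqrt u\,G_\tau)\cdots(B_1+\sqrt u\,G_1)\big).$$

Write this $e_k$ as in (8) and expand each determinant in the noise. The term $(I,J)$ is the corresponding determinant in $w_B(I,J)$, multiplied by $\pm u^{|J|/2}\prod_t\det(G_t)_{I_tJ_t}$. Distinct minors of $G_t$ are orthogonal, as one sees by changing the sign of a row or a column. A minor of order $j$ has mean square $j!/n^j$. Therefore
$$Z_B(u)=\sum_{I,J}u^{|J|}\prod_t\frac{j_t!}{n^{j_t}}\;w_B(I,J). \tag{11}$$

The same weights occur in (7) and (11), and this is the central point of the method. Take $\eta=\theta\sigma$ with $0<\theta,\sigma<1$. Since $\theta^j\le e^{\theta n}j!/n^j$, a comparison term by term gives
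$$a_k\le e^{\theta n\tau}Z_B(\theta\sigma^2).$$

Now let $B_t=A_t+\sigma G_t$. Independent Gaussian variances add, and $Z_A$ is a polynomial of degree at most $n\tau$ with nonnegative coefficients. Hence
$$\mathbb E_0\,a_k\le e^{\theta n\tau}Z_A\big((1+\theta)\sigma^2\big)\le e^{2\theta n\tau}\,\mathbb E_0\,e_k(M). \tag{12}$$

### (d) Typical and mean values

To use (12), we must show that $e_k(M)$ is typically not much smaller than its mean. We begin with one matrix $Y=X+G$, where $X$ is arbitrary, and prove
$$\log\mathbb E_0(\det Y)^2-\mathbb E_0\log(\det Y)^2\le Cn^{2/3}\log2n. \tag{13}$$
The tools are standard in the study of random determinants [15].

Put $\beta=n^{-1/3}$ and $\Phi=\log\det(Y^\top Y+\beta^2)$. The gradient of $\Phi$ in $Y$ has operator norm at most $1/\beta$. So $\Phi$ is a $(1/\beta)$-Lipschitz function of the standard normal entries of $\sqrt nG$, and Gaussian concentration gives
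$$\log\mathbb E_0(\det Y)^2\le\log\mathbb E_0e^\Phi\le\mathbb E_0\Phi+\tfrac12n^{2/3}.$$

It remains to bound the mean of $\Phi-\log(\det Y)^2=\sum_i\log(1+\beta^2s_i^{-2})$. For a matrix with linearly independent rows, $\sum s_i^{-2}=\sum d_i^{-2}$, where $d_i$ is the distance from row $i$ to the span of the others.

Delete $\ell=\min(n,\lceil n^{2/3}\rceil+1)$ rows of $Y$. For each remaining row, $nd_i^2$ is conditionally a noncentral $\chi^2_{\ell+1}$ variable, so that $\mathbb E_0d_i^{-2}\le n/(\ell-1)$. By interlacing, the terms $i\le n-\ell$ contribute at most $\beta^2n^{4/3}=n^{2/3}$.

For $Y$ itself, $nd_i^2$ is conditionally a noncentral $\chi_1^2$ variable. Thus $\mathbb E_0s_n^{-1/2}\le\sum_i\mathbb E_0d_i^{-1/2}\le Cn^{5/4}$. Each of the last $\ell$ terms is at most $4\log(1+s_n^{-1/2})$, whose mean is at most $C\log2n$. This proves (13).

Inequality (13) also holds for any nonzero polynomial $f(G)=\det(X+UGV)$, with $U$ and $V$ rectangular. For invertible $X$ we have $f=\det X\,\det(I+GVX^{-1}U)$. Approximating $X$ and $VX^{-1}U$ by invertible matrices shows that $f$ is a limit of multiples of polynomials $\det(X'+G)$. The inequality passes to the limit by the reverse Fatou lemma.

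By concavity of the logarithm, it then holds with $f^2$ replaced by any mixture $F=\int f_\omega^2\,d\nu(\omega)$ of finite positive mean. Since $\mathbb E_0\log^+(F/\mathbb E_0F)\le1$, we obtain
$$\mathbb E_0\,|\log(F/\mathbb E_0F)|\le Cn^{2/3}\log2n. \tag{14}$$

From now on $\mathbb E$ refers to independent $G_t$ *conditioned on* $\|G_t\|\le3$. This event has probability at least $1-e^{-n/2}$ [16], so the conditioned law has density at most 3 relative to the Gaussian law.

Let $M$ be a product of $m$ factors $A_t+\sigma G_t$ and any number of fixed invertible factors. Each minor of $M$ has the form $\det(X+UG_tV)$ in each $G_t$ separately. Let $F_j$ be the $\mathbb E_0$-mean of $e_k(M)$ given the first $j$ noise matrices. As a function of the $j$-th one, $F_j$ is a mixture with mean $F_{j-1}$. Applying (14) and the density bound to each ratio $F_j/F_{j-1}$, and adding, we find
$$\mathbb E\,|\log e_k(M)-\log\mathbb E_0e_k(M)|\le m\gamma_n,\qquad\gamma_n=Cn^{2/3}\log2n. \tag{15}$$

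### (e) Accuracy of the representation

Let $B_t=A_t+\sigma G_t$ for $1\le t\le\tau$, and $\eta=\theta\sigma$. By (4), (8) and (10), $\inf\varphi_k\ge2\tau S_k(B)$. By Jensen's inequality, $\mathbb E\log a_k\le\tau\log3+\log\mathbb E_0a_k$. Combining this with (10), (12), (15) and (4), we arrive at
$$\mathbb E\left|\frac{\inf\varphi_k}{2\tau}-S_k(B)\right|\le n\theta+C\gamma_n+\frac n\tau. \tag{16}$$
Thus the regularization costs only $\eta/\sigma$ per degree of freedom, whatever the $A_t$ may be.

## 4 The algorithm and its cost

We fix
$$\sigma=\varepsilon/3,\qquad\eta=\delta^2\sigma,\qquad\tau_0=\lceil L/\delta^2\rceil,\qquad n_0=L^3\delta^{-6},\qquad B_t=A_t+\sigma G_t.$$
Then $\|B_t-A_t\|\le\varepsilon$ and $\|B_t^{\pm1}\|\le2K$. For $T\ge\delta^{-2}$ we shall construct $\hat\lambda$ with $\mathbb E\,d(\hat\lambda,\lambda(B))\le C\delta$.

### (a) Reduction to a few short windows

If $T<2\tau_0$, take the whole sequence as one window. Otherwise cut it into $m\le T/\tau_0$ consecutive windows with lengths $\tau_w\in[\tau_0,2\tau_0]$. Let $\bar\lambda$ be the average of the spectra of $B$ on the windows, with weights $\tau_w/T$, and let $\bar S_k$ be its partial sums. Submultiplicativity gives $S_k(B)\le\bar S_k$, with equality for one window.

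For the reverse inequality, keep only the minors of $G$ of order $k$ in $\wedge^k(U(A_t+\sigma G)V)$. By the orthogonality used in (11),
$$\mathbb E_0\,e_k\big(U(A_t+\sigma G)V\big)\ge\sigma^{2k}\frac{k!}{n^k}\,e_k(U)e_k(V)\ge(\sigma^2/e)^n\,e_k(U)e_k(V). \tag{17}$$

Condition on all the factors except the first one of each of the windows $2,\dots,m$. Apply (17) at each of these, and then use (15) and (4). Removing one factor from a window changes $\log\|\wedge^kM\|$ by at most $n\log2K$, and $\gamma_n\le Cn$. Hence
$$\mathbb E\,[\bar S_k-S_k(B)]\le CnLm/T\le Cn\delta^2.$$
Applying (5) to both $\bar\lambda$ and $\lambda(B)$, with $\hat S=\bar S$, gives $\mathbb E\,d(\bar\lambda,\lambda(B))\le C\delta$.

The algorithm draws $\lceil\delta^{-2}\rceil$ windows independently, with probabilities $\tau_w/T$, and averages their estimated spectra. The exponents are bounded, so sampling adds a mean error of at most $C\delta$. It remains to treat one window, of length $\delta^{-2}\le\tau\le2\tau_0$.

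If $n\le n_0$, we read its matrices with $n\tau$ products and compute its spectrum directly. We now assume $n>n_0$. Then $n\ge\tau+1$ and $\gamma_n\le Cn\delta^2$, so the right side of (16) is at most $Cn\delta^2$.

### (b) Conditioning and derivatives

For $1\le t\le\tau$, the form $W_t$ lies between $c\eta^2$ and $C$ times $|v_{t-1}|^2+|v_t|^2$. Let $H=\sum e^{x_t}W_t$, and let $\Delta$ be the diagonal matrix that multiplies $v_t$ by $e^{x_t}+e^{x_{t+1}}$. Then, for every $\mu$,
$$c\eta^2\le\tilde H:=\Delta^{-1/2}H\Delta^{-1/2}\le C. \tag{18}$$
This bound does not depend on $\tau$, although the condition number of $M$ may be exponential in $\tau$.

Fix $t$ and split $H=H^-+H^+$, where $H^-$ contains $W_0,\dots,W_t$. The two parts share only the variable $v_t$. Let $\Pi^\pm$ be their Schur complements on $v_t$, obtained by minimizing over the other variables. The bounds on the $W_t$ give
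$$c\eta^2e^{x_t}\le\Pi^-\le Ce^{x_t},\qquad c\eta^2e^{x_{t+1}}\le\Pi^+\le Ce^{x_{t+1}}.$$

Increasing $\mu_t$ by $u$ multiplies $H^-$ by $e^u$. So $\det H$ depends on $u$ through the factor $e^{unt}\det(e^u\Pi^-+\Pi^+)$, and
$$\frac{\partial\varphi_k}{\partial\mu_t}=\operatorname{tr}(H^-H^{-1})-n(t+1)+k=k-\operatorname{tr}\Pi^+(\Pi^-+\Pi^+)^{-1}. \tag{19}$$
It follows that
$$\left|\frac{\partial\varphi_k}{\partial\mu_t}\right|\le n,\qquad-Cn\eta^{-2}e^{-\mu_t}\le\frac{\partial\varphi_k}{\partial\mu_t}\le Cn\eta^{-2}e^{\mu_t}. \tag{20}$$

Put $b=3\log(1/\eta)\le CL$. By integrating (20), clipping all the coordinates to $[-b,b]$ raises $\varphi_k$ by at most $CN\eta$. We may therefore minimize over this box.

### (c) Minimization with one random vector per step

We use stochastic trace estimation with Chebyshev polynomials [17]. Let $\zeta=\delta^2/(L(\tau+1))$. The functions $1/z$ and $\log z$ are analytic and bounded by $C\eta^{-2}$ in a Bernstein ellipse of parameter $1+c\eta$ around the interval (18). Hence there are polynomials $\pi_1,\pi_2$ of degree at most $CL/\eta$ that approximate them within $\zeta$ on that interval [18].

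Write $\tilde H=F^\top F$, where the $2N$ rows of $F$ are the linear forms in (6), suitably weighted. Let $E_t$ project on the rows belonging to $W_0,\dots,W_t$. Then $\operatorname{tr}(H^-H^{-1})=\operatorname{tr}(E_tP)$, where $P=F\tilde H^{-1}F^\top$ is an orthogonal projection. For a fresh standard normal vector $z\in\mathbb R^{2N}$, put
$$g_t=z^\top E_tF\pi_1(\tilde H)F^\top z-n(t+1)+k,\qquad t=0,\dots,\tau. \tag{21}$$
A single application of $F\pi_1(\tilde H)F^\top$ gives all the $g_t$. This matrix is within $C\zeta$ of $P$. So $g_t$ estimates (19) with bias at most $CN\zeta=Cn\delta^2/L$ and variance at most $CN\le Cn^2$.

Starting from $\mu^1=0$, take $\ell=\lceil L^2/\delta^4\rceil$ steps of projected stochastic gradient descent [19]:
$$\mu^{j+1}=\operatorname{clip}(\mu^j-hg^j),\qquad h=\frac b{n\sqrt\ell}.$$
Let $\mu^*$ minimize $\varphi_k$ on the box. Expanding $|\mu^{j+1}-\mu^*|^2$ and adding gives
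$$\sum_jg^j\cdot(\mu^j-\mu^*)\le\frac{|\mu^*|^2}{2h}+\frac h2\sum_j|g^j|^2.$$
By convexity, the average $\bar\mu$ of $\mu^1,\dots,\mu^\ell$ therefore satisfies
$$\mathbb E\,[\varphi_k(\bar\mu)-\inf\varphi_k]\le CN\Big(\frac b{\sqrt\ell}+\frac{b\delta^2}L+\eta\Big)\le CN\delta^2. \tag{22}$$

At $\bar\mu$, with a fresh standard normal $z\in\mathbb R^N$, put
$$\hat S_k=\frac1{2\tau}\Big(\log\det\Delta-\alpha\cdot x+z^\top\pi_2(\tilde H)z\Big). \tag{23}$$
The bracket estimates $\varphi_k(\bar\mu)$ with mean error at most $N\zeta+CL\sqrt N\le CN\delta^2$. By (16) and (22), $\hat S_k$ estimates the partial sum of the window with mean error at most $Cn\delta^2$. Doing this for each nonzero $k\in\mathcal K$ and using (5), we obtain the spectrum of the window with mean error at most $C\delta$.

### (d) Counting the operations

One application of $\tilde H$ costs $2\tau$ products. Multiplying the numbers of windows, grid points, gradient steps, applications per step and products per application gives
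$$C\cdot\delta^{-2}\cdot\delta^{-1}\cdot\frac{L^2}{\delta^4}\cdot\frac L{\varepsilon\delta^2}\cdot\frac L{\delta^2}=C\varepsilon^{-1}\delta^{-11}L^4.$$

For $n\le n_0$ the count is at most $C\delta^{-2}n_0\tau_0\le C\delta^{-10}L^4$. The arithmetic in that case is $O(\delta^{-2}\tau_0n^3)=O(nQ^2)$, using rejection sampling for the noise, and tridiagonalization and bisection for the spectrum.

For $n>n_0$, at most $n$ of the $G_t$ are ever used. We may draw these without conditioning, which changes any probability by at most $ne^{-n/2}<1/20$. They need not be formed in full. Given the earlier products with $G_t$ and $G_t^\top$, the part of $G_t$ between the orthogonal complements of the queried vectors is still an independent Gaussian matrix. So each new product can be sampled in $O(nQ)$ operations, as in [20].

Finally, replace $\delta$ by a small constant multiple of itself. Markov's inequality then gives (3) with probability at least $9/10$. This proves Theorem 1.

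### (e) Distance from the unperturbed spectrum

The backward error also yields a forward bound that is uniform in the dimension. Cut $A$ into consecutive blocks of length $h$, the last possibly shorter, and form the weighted averages $\bar S_k^{(h)}$ of their partial sums. Put
$$\omega_h=\max_k\frac{\bar S_k^{(h)}-S_k(A)}n,\qquad\omega=\omega_h+\varepsilon(2K^2)^h+\frac{\gamma_n}n+\frac1T.$$
For a stationary ergodic input, $\omega_h$ tends to zero in mean as $T\to\infty$ and then $h\to\infty$, by the subadditive ergodic theorem.

On a block of length $j\le h$, the products $M_A$ and $M_B$ satisfy $\|M_BM_A^{-1}\|\le1+j\varepsilon(2K^2)^h$. Hence $S_k(B)\le S_k(A)+n\omega$ always. Conversely, $Z_A(\sigma^2)\ge Z_A(0)$, so (15) and (4) give $\mathbb E S_k(B)\ge S_k(A)-n\omega$. Thus $\mathbb E|S_k(B)-S_k(A)|\le3n\omega$. Using (5) with mesh $\sqrt\omega$, the case $\omega>1$ being trivial, we find
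$$\mathbb E\,d(\lambda(B),\lambda(A))\le C\sqrt\omega. \tag{24}$$

## 5 A comparison with arbitrary algorithms

### (a) The test systems

Suppose that the input has a period $T_0$ dividing $T$, that $\|A_t\|\le2$, and that
$$\varepsilon T_02^{T_0}\le1. \tag{25}$$
Suppose also that the product $M_0$ over one period is symmetric, with $\ell$ eigenvalues of modulus at least $R\ge6$ and the others of modulus at most 1. We claim that every $B$ within $\varepsilon$ of $A$ satisfies
$$\lambda_i(B)\ge\frac{\log(R-2)}{T_0}\quad(i\le\ell),\qquad\lambda_i(B)\le\frac{\log3}{T_0}\quad(i>\ell). \tag{26}$$

By (25), the product of $B$ over each period is within $(2+\varepsilon)^{T_0}-2^{T_0}\le1$ of $M_0$. Split $v=v_++v_-$ according to the two groups of eigenvalues. If $|v_-|\le|v_+|$, the image after one period has $|v'_+|\ge(R-2)|v_+|$ and $|v'_-|\le3|v_+|$. So this cone is invariant, which gives the first bound.

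The initial vectors whose final image has no $+$ component form a subspace of codimension at most $\ell$. Their orbits satisfy $|v_+|\le|v_-|$ throughout, so $|v_-|$ grows at most threefold per period. This gives the second bound.

Let $r=2\lfloor n/4\rfloor$. We use the following matrices on $\mathbb R^r\oplus\mathbb R^r$, leaving any remaining coordinates fixed:
$$D=\begin{pmatrix}2I&0\\0&I/2\end{pmatrix},\qquad\Sigma(X)=\begin{pmatrix}I&0\\X&I\end{pmatrix},\qquad\Omega=\begin{pmatrix}0&I\\I&0\end{pmatrix}.$$
They satisfy (1) with $K=2$ when $\|X\|\le1$, and
$$M_0=D^m\,\Omega\,\Sigma(X)\,D^m=\begin{pmatrix}4^mX&I\\I&0\end{pmatrix}. \tag{27}$$

For symmetric $X$, each eigenvalue $y$ of $4^mX$ gives the eigenvalues $(y\pm\sqrt{y^2+4})/2$ of $M_0$. Suppose that all nonzero $y$ satisfy
$$|y|\ge R\ge6e^{10\delta T_0}. \tag{28}$$
Then (26) holds with $\ell=\operatorname{rank}X$. Between the cases $\ell\le r/2$ and $\ell=r$, at least $r/2\ge n/5$ exponents differ by more than $10\delta$, for large $n$. So an $(\varepsilon,\delta)$-spectrum decides between these two cases.

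It suffices below to bound the distinguishing power of deterministic algorithms, since we can average over the random seed.

### (b) Optimality of the standard method without backward error

Take $T_0=T$, $m=\lfloor(T-1)/3\rfloor$, $\xi=2^{-m/2}$, $p=r/2$ and $q=\lfloor p/2\rfloor$. Here $o(1)$ refers to $n\to\infty$, uniformly in $T\ge Cn\log n$.

Let $W=GG^\top$, where $G$ is now an $r\times p$ standard normal matrix. A fair coin chooses between
$$X=\xi W\qquad\text{and}\qquad X=\xi(W+\xi I).$$
With probability $1-o(1)$, $\operatorname{tr}W\le r^2$ and the nonzero eigenvalues of $W$ are at least 1 [16]. Then (25) and (28) hold with $R=2^m$, and the two ranks are $r/2$ and $r$.

We first show that $q$ products cannot distinguish $W$ from $W+\xi I$, using the Wishart conditioning argument of [21]. We may take the queries orthonormal, since only the component of a query orthogonal to the earlier ones is informative.

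For the first query $v$, the number $a=v^\top Wv$ is $\chi_p^2$. Given $a$, the component $u$ of $Wv$ orthogonal to $v$ is normal with covariance $aI$. The remainder $W-(Wv)(Wv)^\top/a$ is an independent Wishart matrix on $v^\perp$ with $p-1$ degrees of freedom. The same description therefore applies to the remainder at each later query. At every step, $(a,u)$ has conditional density proportional to
$$a^{(p-r-1)/2}\exp\big(-\tfrac12(a+|u|^2/a)\big).$$

Let $V$ and $Y$ contain the queries and the answers. Put $\Gamma=V^\top Y$ and $Y_\perp=Y-V\Gamma$. The product of the numbers $a$ is $\det\Gamma$, and the rank-one matrices removed add up to $Y\Gamma^{-1}Y^\top\le W$. Hence the answers have joint density proportional to
$$(\det\Gamma)^{(p-r-1)/2}\exp\Big(-\tfrac12\operatorname{tr}\Gamma-\tfrac12\operatorname{tr}\Gamma^{-1}Y_\perp^\top Y_\perp\Big),\qquad\Gamma>0. \tag{29}$$
The reference measure is Lebesgue measure on the component of each answer orthogonal to the earlier queries. For $W+\xi I$, the same formula holds with $\Gamma$ replaced by $\Gamma-\xi I$ and $Y_\perp$ unchanged.

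For $W$, with probability $1-o(1)$, all the numbers $a$ are at least 1 and the two traces in (29) add up to at most $r^2$. The least eigenvalue of $\Gamma$ is then at least $\det\Gamma/\|\Gamma\|^{q-1}\ge r^{-r}$. So $(\Gamma-\xi I)^{-1}\le(1+2\xi r^r)\Gamma^{-1}$. As the power of the determinant is negative, the second density is at least $\exp(-\xi r^{r+2})=1-o(1)$ times the first. The two laws are therefore within $o(1)$ in total variation.

We now hide $X$ among $m$ time steps. Let $\Theta_0=\Theta_m=0$, and let $\Theta_1,\dots,\Theta_{m-1}$ have independent entries uniform on $[-1/(4r),1/(4r)]$. Choose $t_0$ uniformly in $\{1,\dots,m\}$ and put
$$X_t=\Theta_t-\Theta_{t-1}+\mathbf 1_{t=t_0}X.$$
With probability $1-o(1)$, all $\|X_t\|\le1$. The product of the $\Sigma(X_t)$ is $\Sigma(X)$. We substitute it in (27) and pad with identities to length $T$.

Given $X$, changing $t_0$ amounts to translating some of the $\Theta_t$ by $\pm X$. This changes the law of the input by at most $2mr^3\|X\|=o(1)$ in total variation. So $t_0$ is independent of the input up to $o(1)$. An algorithm making $Q$ products therefore makes more than $q$ of them with $\Sigma(X_{t_0})$ with probability at most $Q/(mq)+o(1)$.

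Outside this event, the algorithm can be simulated with $q$ products with $X$. Since it identifies the coin with probability at least $9/10-o(1)$,
$$\frac9{10}\le\frac12+\frac Q{mq}+o(1).$$
Thus $Q\ge cmq\ge c'nT$, which proves Theorem 2(i).

### (c) Optimality of the dependence on the backward error

We first establish the following fact. Fix $q$, and let $\nu_0,\nu_1$ be finitely supported probability measures with the same moments up to order $4q$. Let $\Lambda$ be an $r\times r$ diagonal matrix in which each atom $x$ of $\nu_i$ occurs $r\nu_i(x)+O(1)$ times. Let $X=U^\top\Lambda U$, with $U$ Haar orthogonal. Then the outputs of any algorithm making $q$ products with $X$, for $i=0$ and $i=1$, are within $o(1)$ in total variation as $r\to\infty$.

We use the reduction to Krylov data of [22]. Let $z_1,\dots,z_q$ be independent standard normal vectors, and reveal $U$ only as it is needed. If $U$ is known on a subspace $\mathcal V$, the image of a new unit vector in $\mathcal V^\perp$ is uniform on the unit sphere of $(U\mathcal V)^\perp$. We realize it as the normalized projection of a fresh $z_a$. After applying $\Lambda$, the preimage of a new direction in $(U\mathcal V)^\perp$ is uniform in $\mathcal V^\perp$, and we draw it with independent randomness.

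Every vector of $U\mathcal V$ is then a known combination of the $\Lambda^jz_a$ with $j\le q$. So the whole computation can be simulated from the matrices
$$\Gamma_j=(z_a^\top\Lambda^jz_b)_{a,b\le q}=\sum_xx^jW_x,\qquad0\le j\le2q.$$
Here the $W_x$ are independent $q\times q$ Wishart matrices with $r\nu_i(x)+O(1)$ degrees of freedom.

By the explicit Wishart density and Scheffé's lemma, $W_x$ is within $o(1)$ in total variation of $r\nu_i(x)I+\sqrt{r\nu_i(x)}\,\Xi_x$. The $\Xi_x$ are independent symmetric Gaussian matrices with a fixed law. After this replacement the family $(\Gamma_j)$ is Gaussian, with mean and covariance determined by the moments of $\nu_i$ up to order $4q$. These agree, which proves the fact.

Now let $T_0=2m+2$ be the largest even integer satisfying (25), and put
$$R=6e^{10\delta T_0},\qquad\rho=4^{-m}R,\qquad q=\lfloor1/(16\rho)\rfloor.$$
Since $c/(\varepsilon\log(1/\varepsilon))\le2^{T_0}\le1/\varepsilon$, we have $\rho\le C\varepsilon^{1-15\delta}\log(1/\varepsilon)$. For small $\varepsilon$, this is less than $1/16$.

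Let $f$ be a polynomial of degree at most $4q$, bounded by 1 on $\mathcal E=\{\rho\le|x|\le1\}$. Bernstein's inequality on $[-1,1]$ gives
$$\|f\|_\infty\le1+8q\rho\|f\|_\infty\le1+\tfrac12\|f\|_\infty,$$
so $|f(0)|\le2$. By the Hahn–Banach and Riesz theorems, there is a signed measure $\nu=\nu^+-\nu^-$ on $\mathcal E$, of total variation at most 2, with $\int f\,d\nu=f(0)$ for all polynomials of degree at most $4q$. This is the usual duality between polynomial approximation and moment matching.

Since $\nu$ has total mass 1, the mass $\kappa$ of $\nu^+$ is at most $3/2$. By Carathéodory's theorem we may take $\nu^\pm$ finitely supported. Let $\nu_1=\nu^+/\kappa$, and let $\nu_0$ be $\nu^-/\kappa$ together with an atom of mass $1/\kappa\ge2/3$ at the origin.

These measures have the same moments up to order $4q$. For large $r$, the corresponding matrices $X$ have ranks at most $r/2$ and equal to $r$, and both satisfy (28). Repeat the period (27) any number of times. A solution of the problem distinguishes the two cases, and each of its products costs at most one product with $X$. Hence more than $q$ products are needed, which proves Theorem 2(ii).

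The same fact shows why the mean error is used in (3). Take $A_t=U^\top\Lambda U$ for all $t$, where $\Lambda$ has $\lfloor n/2\rfloor$ or $\lfloor n/2\rfloor+1$ entries equal to 2 and the rest equal to 1. For $\varepsilon\le1/24$, (26) with $T_0=3$ and $R=8$ shows that one exponent differs by at least $(\log2)/3$ between the two cases. Yet no number of products independent of $n$ distinguishes them.

## 6 Conclusions

We have compared the standard method with every randomized algorithm based on tangent and adjoint products. Without backward error, its $nT$ products are optimal up to a constant on long trajectories, even for a fixed mean accuracy. This gives a rigorous counterpart of the observation in [4].

With a backward error $\varepsilon$, the number of products need not grow with the dimension or with the length of the trajectory, and the remaining arithmetic is linear in $n$. The dependence on $\varepsilon$ is then essentially $1/\varepsilon$, from above and from below. The gain comes from replacing the orthonormal frame by a regularized space-time determinant, whose error is controlled by a small added noise.

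These are statements about scaling in exact arithmetic, and no numerical experiments have been performed. The new algorithm needs the adjoint equation and a stored trajectory, and it does not give the Lyapunov eigenvectors. The power $\delta^{-11}$ has not been optimized, so we make no claim about CPU times at moderate $n$. The best dependence on $\delta$ remains open.
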